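\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate,cite,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bc}{{\bm c}}
\newcommand{\bs}{{\bm s}}
\newcommand{\bt}{{\bm t}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\BS}{{\mathcal B}^{\rm S}}
\newcommand{\BD}{{\mathcal B}^{\rm D}}
\newcommand{\BI}{{\mathcal B}^{\rm I}}
\newcommand{\BID}{{\mathcal B}^{\rm ID}}
\newcommand{\BSD}{{\mathcal B}^{\rm SD}}
\newcommand{\BSI}{{\mathcal B}^{\rm SI}}
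\newcommand{\Bedit}{{\mathcal B}^{\rm edit}}
\newcommand{\dH}{d_{\rm H}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\etal}{{\em et al.}}

\begin{document}

\title{Optimal Redundancy for Correcting and Reconstructing\\ from Single Edits over Any Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reconstruction code lets a receiver recover a codeword of length $n$ from any $N$ distinct noisy reads. For reads with a single edit (one substitution, insertion or deletion), Cai, Kiah, Nguyen and Yaakobi found the optimal redundancy up to an additive constant, except when $N\le 2$ and the alphabet size $q$ is at least three. That case is the problem of correcting one nonbinary edit, where the best previous codes exceed the sphere-packing bound by a term of order $\log\log n$.

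We remove this term. For all $q$ and $n$, we give a single-edit-correcting code with at most $\log_q n+5$ redundant symbols. We also determine the optimal redundancy up to $o(1)$ for every $N\ge 3$. In particular, it is $\log_q\log_q n+\log_q(q-1)+o(1)$ for three or four reads. Corresponding results hold for the variants of the single-edit channel. Finally, we give a linear-time decoder for the single-edit-correcting code and a systematic encoder with $\log_q n+O(1)$ redundant symbols.
\end{abstract}

\section{Introduction}

Some storage devices return several noisy copies of each stored word. A DNA sequencer reads many copies of one strand \cite{Organick}, and a racetrack memory with several heads reads one track several times \cite{Chee}. Levenshtein \cite{Lev01} asked how many copies are needed to recover a word. Cai, Kiah, Nguyen and Yaakobi \cite{CKNY} fixed the number of copies and asked how much redundancy the stored word must carry.

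For a single edit, their answer has three regimes: about $\log_q n$ redundant symbols for one or two reads, about $\log_q\log_q n$ for three or four, and a constant for more. For nonbinary alphabets, which include the DNA alphabet, their bounds in the first regime differ by a quantity that grows with $n$. In the other two regimes, their bounds generally differ by a constant. In this paper, we reduce the first gap to at most five symbols and the other gaps to $o(1)$.

\section{Problem Statement and Contributions}

We use the notation of \cite{CKNY}. Let $\Sigma_q=\{0,1,\ldots,q-1\}$ with $q\ge2$. For $\bx\in\Sigma_q^n$, the sets $\BS_q(\bx)$, $\BD_q(\bx)$ and $\BI_q(\bx)$ consist of the words that result from at most one substitution, exactly one deletion and exactly one insertion, respectively. Their unions are
\[
\BID_q=\BI_q\cup\BD_q,\qquad \BSD_q=\BS_q\cup\BD_q,\qquad \BSI_q=\BS_q\cup\BI_q,\qquad \Bedit_q=\BS_q\cup\BD_q\cup\BI_q .
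\]
For an error-ball $B$, a set $\C\subseteq\Sigma_q^n$ is an {\em $(n,N;B)$-reconstruction code} if $|B(\bx)\cap B(\by)|<N$ for all distinct $\bx,\by\in\C$. Its {\em redundancy} is $n-\log_q|\C|$, and $\rho(n,N;B)$ is the least redundancy of such a code. Thus $N=1$ gives ordinary error-correcting codes. In asymptotic statements, $q$ is fixed and $n\to\infty$. We write $\dH$ for the Hamming distance and set
\[ h_n\triangleq\log_q\log_q n. \]

\begin{example}\label{exa:toy}
Two classical checksums fail to correct a ternary edit, for different reasons. The words $102$ and $021$ share the subsequence $02$, and they have the same Varshamov--Tenengolts (VT) checksum $\sum_i ix_i=7$. Tenengolts' checksum \cite{Ten} handles deletions by using the positions of the descents, the indices $i$ with $x_i>x_{i+1}$. However, $01202$ and $00212$ have the same descents and the same composition, and they are at Hamming distance two. Using both checksums costs $2\log_q n+O(1)$ symbols. We construct one checksum, with $O(n)$ values, that does the work of both.
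\end{example}

\subsection{Related Work}

For one read, Levenshtein \cite{Lev66} showed that $\rho(n,1;\Bedit_2)\le\log_2n+1$, and Tenengolts \cite{Ten} showed that $\rho(n,1;\BD_q)\le\log_qn+1$. For a quaternary edit, Cai \etal{} \cite{CCGKN} obtained redundancy $\log_4 n+O(\log\log n)$. Gabrys, Guruswami, Ribeiro and Wu \cite{GGRW} introduced {\em weighted VT sketches} $\sum_i i\,w(x_i)$. These give $\log_qn+O(\log\log n)$ symbols for every $q$, and $\log_2n+\log_2\log_2n+7+o(1)$ bits for $q=4$. The burst-edit codes of Sun and Ge \cite{SGburst} give $\log_q n+h_n+O(1)$ symbols when $q$ is a power of two.

Recently, Ye and Ge \cite{YG} reached $\log_qn+O(1)$ for the replacement of a short substring by one of a {\em different} length. That model excludes substitutions, and their bound retains a $\log\log n$ term when substitutions are allowed. To our knowledge, redundancy $\log_qn+O(1)$ for a single edit was not known for any $q\ge3$; see also the account of the literature in \cite{XC}.

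For more reads, the estimates in \cite{CKNY} build on a construction of Chee \etal{} \cite{Chee} and on the clique covers of Chrisnata, Kiah and Yaakobi \cite{CKY}. Sun and Ge \cite{SGread} sharpened the estimates for two reads. Up to $o(1)$, the bounds that they prove or collect are
\[
h_n-\log_q2\le\rho(n,2;\BD_q)\le h_n+\min\Big\{\log_q\frac{q-1}2,\,0\Big\},\qquad
h_n\le\rho(n,2;\BI_q)\le h_n+1-\log_q2 .
\]
These bounds meet only when $q=2$.

\subsection{Main Contributions}

Our main result, Theorem~\ref{thm:main}, concerns the single-edit channel. Its first part states that for all $q\ge2$ and $n\ge1$,
\[
\log_q\big((q-1)n+1\big)\le\rho(n,2;\Bedit_q)\le\rho(n,1;\Bedit_q)\le\log_qn+5 .
\]
We do not determine the additive constant here. The second part determines $\rho(n,N;\Bedit_q)$ up to $o(1)$ for all $N\ge3$. Table~\ref{tab:summary} lists the improvements for this channel and its variants.

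\begin{table}[!t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\hline
Error-ball and number of reads & Alphabet & Previous estimate of $\rho$ & This paper\\ \hline
$\Bedit_q,\BSD_q,\BSI_q$ with $N=1,2$ & $q\ge3$ & $\log_qn+O(\log\log n)$ & $\log_qn+O(1)$\\
$\Bedit_q$ with $N=3,4$; $\BSD_q,\BSI_q$ with $N=3$ & $q\ge2$ & $h_n+O(1)$ & $h_n+\log_q(q-1)+o(1)$\\
$\Bedit_2$ with $N=5$; $\BSI_2$ with $N=4$ & $q=2$ & between $\log_23-o(1)$ and $2$ & $\log_23-o(1)$\\
$\Bedit_q$ with $N=5,6$; $\BSD_q,\BSI_q$ with $N=4$ & $q\ge3$ & between $1$ and $2$ & exactly $1$\\
$\BD_q$ with $N=2$; $\BID_q$ with $N=4$ & $q\ge3$ & $h_n+O(1)$ & $h_n-\log_q2+o(1)$\\
$\BI_q$ with $N=2$; $\BID_q$ with $N=3$ & $q\ge3$ & $h_n+O(1)$ & $h_n+o(1)$\\ \hline
\end{tabular}
\caption{Improved estimates of $\rho(n,N;B)$, where $h_n=\log_q\log_qn$.}
\label{tab:summary}
\end{table}

Section~\ref{sec:intersection} classifies pairs of words by the intersection of their error-balls. Section~\ref{sec:one} constructs the single-edit-correcting code and can be read independently. Section~\ref{sec:more} constructs the codes for more reads, Section~\ref{sec:exact} matches them with lower bounds, and Section~\ref{sec:decoder} treats encoding and decoding.

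\section{Combinatorial Characterization of Confusable Pairs}\label{sec:intersection}

\begin{definition}
Let $\bx,\by\in\Sigma_q^n$ be distinct. In what follows, $\bu$ and $\bv$ are possibly empty words.
\begin{enumerate}[(i)]
\item For $t\ge1$, the pair is of {\em Type $A_t$} if $\bx=\bu\bc\bv$ and $\by=\bu\overline{\bc}\bv$, where $\bc=\alpha\beta\alpha\cdots$ and $\overline{\bc}=\beta\alpha\beta\cdots$ are alternating words of length $t$ and $\alpha\ne\beta$.
\item The pair is of {\em Type $B$} if $\{\bx,\by\}=\{\bu\alpha\beta^m\bv,\ \bu\beta^m\gamma\bv\}$, where $m\ge1$, $\alpha\ne\beta$ and $\gamma\ne\beta$.
\end{enumerate}
A code {\em avoids} a type if no pair of its words has that type.
\end{definition}

So Type $A_1$ is a single substitution. Type $A_2$ is an adjacent transposition, and it is a special case of Type $B$. We use the following known facts.

\begin{theorem}[{\cite{Lev66,Lev01} and \cite[Prop.~9]{CKNY}, as restated in \cite{SGread}}]\label{thm:known}
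For distinct $\bx,\by\in\Sigma_q^n$, let $D=|\BD_q(\bx)\cap\BD_q(\by)|$ and $I=|\BI_q(\bx)\cap\BI_q(\by)|$. Then $D,I\le2$, and $D=0$ if and only if $I=0$. Moreover, $D=2$ if and only if the pair is of Type $A_t$ for some $t\ge2$, and $I=2$ if and only if it is of Type $A_t$ for some $t\ge1$.
\end{theorem}

\begin{proposition}\label{prop:table}
For distinct $\bx,\by\in\Sigma_q^n$, the size of $B(\bx)\cap B(\by)$ is as follows.
\[
\begin{array}{l|cccccc}
\text{Type of the pair} & \BD_q&\BI_q&\BID_q&\BSD_q&\BSI_q&\Bedit_q\\ \hline
A_1 & 1&2&3&q+1&q+2&q+3\\
A_2 & 2&2&4&4&4&6\\
A_t,\ t\ge3 & 2&2&4&2&2&4\\
B\text{ but not }A_2 & 1&1&2&3&3&4\\
\text{none of these} & \le1&\le1&\le2&\le2&\le2&\le2
\end{array}
\]
\end{proposition}

\begin{proof}
The substitution balls share $q$, $2$ or $0$ words according as $\dH(\bx,\by)$ is $1$, $2$ or larger. The three kinds of errors give reads of different lengths, so their contributions add. By Theorem~\ref{thm:known}, it remains to show that a pair at Hamming distance two has $D\ge1$ exactly when it is of Type $B$.

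A pair of Type $B$ has the common subsequence $\bu\beta^m\bv$. Conversely, let $\bx$ and $\by$ differ exactly at $i<j$, and suppose that deleting $x_k$ and deleting $y_\ell$ give the same word. By symmetry, assume $k\le\ell$. The two words agree outside $[k,\ell]$, so $k\le i<j\le\ell$. Hence $y_r=x_{r+1}$ for $i\le r<j$. Since also $x_r=y_r$ for $i<r<j$, we obtain $y_i=x_{i+1}=y_{i+1}=\cdots=y_{j-1}=x_j$. Call this symbol $\beta$, and take $\alpha=x_i$, $\gamma=y_j$ and $m=j-i$.
\end{proof}

\begin{remark}
Type-B-confusability in the arXiv version of \cite{CKNY} is the case $\gamma=\alpha$. For $q\ge3$, the case $\gamma\ne\alpha$ is also needed: the edit balls of $01$ and $12$ share the four words $02$, $11$, $1$ and $012$. The codes in \cite{CKNY} are unaffected, since a parity check excludes such pairs. These pairs account for the term $\log_q(q-1)$ in our result.
\end{remark}

\section{Single-Edit-Correcting Codes with $\log_qn+O(1)$ Redundancy}\label{sec:one}

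Moving a symbol $\alpha$ across a substring $\by$ changes the weighted VT sketch $\sum_i i\,w(x_i)$ by $\pm\sum_j(w(y_j)-w(\alpha))$. When $\alpha$ has intermediate weight, this sum can vanish. In \cite{GGRW}, this is prevented with weights that grow with $\log n$, which produces the $\log\log n$ term. We keep the weights bounded and replace the multiplier $i$ by the number of descents before position $i$.

\begin{definition}
Let $\des(\bx)$ be the number of indices $i$ with $x_i>x_{i+1}$. Set
\[
\kappa\triangleq(q-1)(q-2)+1,\qquad w(\alpha)\triangleq\kappa+2\alpha,\qquad \omega\triangleq w(q-1)=q^2-q+1 .
\]
The {\em weight} and the {\em descent syndrome} of a word $\bx$ are
\[
W(\bx)\triangleq\sum_i w(x_i),\qquad \Syn(\bx)\triangleq\sum_i\des(x_1\cdots x_i)\,w(x_i).
\]
\end{definition}

Every $w(\alpha)$ is odd and positive. With constant weights, $\Syn$ would be essentially Tenengolts' checksum \cite{Ten}. The use of symbol weights comes from \cite{GGRW}, and the multiplier resembles the run index in the sketches of Guruswami and H{\aa}stad \cite{GH}. For $q=3$, the weights are $3,5,7$. The two pairs in Example~\ref{exa:toy} then have syndromes $10,5$ and $10,12$, respectively.

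The constant $\kappa$ is chosen so that the following inequality holds.

\begin{proposition}\label{prop:cyclic}
For every symbol $\alpha$ and every possibly empty word $\by$, we have $W(\by\alpha)>\omega\cdot\des(\alpha\by\alpha)$. Moreover, $\des(\alpha\by\alpha)\le|\by|$, and $\des(\alpha\by\alpha)=0$ only if every symbol of $\by$ equals $\alpha$.
\end{proposition}

\begin{proof}
Write $\by\alpha$ around a circle, so that $\des(\alpha\by\alpha)$ counts the descents among its $|\by|+1$ steps. Not every step can be a descent, and if none is, then all symbols are equal. This proves the last two claims.

Cut the circle at every step that is not a descent. Each piece is strictly decreasing. A piece with $j$ symbols contains $j-1$ descents and has weight at least $j\kappa+j(j-1)$. Since $\omega=\kappa+2(q-1)$,
\[
j\kappa+j(j-1)-(j-1)\omega=\kappa-(j-1)(2q-2-j)=1+(q-j)(q-j-1)\ge1 .
\]
Summing over the pieces proves the inequality.
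\end{proof}

Next, we record the effect of an insertion. Let $\epsilon=\des(\bu\alpha\bv)-\des(\bu\bv)$. Then $\epsilon\in\{0,1\}$. Indeed, if $a>b$, then $a>\alpha$ or $\alpha>b$, and both of these can hold only if $a>b$; the case of an empty $\bu$ or $\bv$ is immediate. The insertion leaves the multipliers in $\bu$ unchanged and raises those in $\bv$ by $\epsilon$. Therefore
\begin{equation}\label{eq:ins}
\Syn(\bu\alpha\bv)-\Syn(\bu\bv)=\des(\bu\alpha)\,w(\alpha)+\epsilon\,W(\bv).
\end{equation}

For the next two propositions, all words $\bx,\bx'$ have length $n$, and
\[ M\triangleq\big(\omega+2(q-1)\big)n=(q^2+q-1)n. \]

\begin{proposition}[Deletions]\label{prop:del}
Let $\bx=\bu\alpha\by\bv$ and $\bx'=\bu\by\alpha\bv$ be distinct, with $\des(\bx)\equiv\des(\bx')\pmod3$. Then $0<|\Syn(\bx)-\Syn(\bx')|<M$.
\end{proposition}

\begin{proof}
Since $\bx\ne\bx'$, the word $\by$ contains a symbol other than $\alpha$. Hence $k\triangleq\des(\alpha\by\alpha)$ satisfies $1\le k\le n-1$ by Proposition~\ref{prop:cyclic}.

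Both words arise by inserting $\alpha$ into $\bu\by\bv$. By the congruence, the two insertions add the same number $\epsilon\in\{0,1\}$ of descents. For the first insertion, this number depends only on $\bu$, $\alpha$ and $y_1$. So
\[
\des(\bu\by\alpha)+\epsilon=\des(\bu\alpha\by\alpha)=\des(\bu\alpha)+k .
\]
Applying \eqref{eq:ins} to both words gives
\[
\Syn(\bx)-\Syn(\bx')=\epsilon\,W(\by)-(k-\epsilon)\,w(\alpha).
\]
If $\epsilon=0$, this equals $-k\,w(\alpha)$, which is nonzero. If $\epsilon=1$, it equals $W(\by\alpha)-k\,w(\alpha)$, which is positive by Proposition~\ref{prop:cyclic}. In both cases, its absolute value is at most $\omega n<M$.
\end{proof}

\begin{proposition}[Substitutions]\label{prop:sub}
Let $\bx=\bu\alpha\by\beta\bv$ and $\bx'=\bu\beta\by\alpha\bv$, with $\alpha>\beta$ and $\des(\bx)\equiv\des(\bx')\pmod3$. Then $0<|\Syn(\bx)-\Syn(\bx')|<M$.
\end{proposition}

\begin{proof}
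Let $\Delta=w(\alpha)-w(\beta)$. This number is even, and $2\le\Delta\le2(q-1)<\omega$.

Consider first raising $\beta$ to $\alpha$ in an arbitrary word $\bs\beta\bt$. This may destroy a descent on the left and may create one on the right. Accordingly, set
\[
\lambda=\des(\bs\beta)-\des(\bs\alpha)\in\{0,1\},\qquad \mu=\des(\alpha\bt)-\des(\beta\bt)\in\{0,1\}.
\]
The number of descents changes by $\mu-\lambda$. The multiplier at the raised position falls by $\lambda$, and those in $\bt$ change by $\mu-\lambda$. Hence
\begin{equation}\label{eq:raise}
\Syn(\bs\alpha\bt)-\Syn(\bs\beta\bt)=\des(\bs\beta)\,\Delta-\lambda\,w(\alpha)+(\mu-\lambda)\,W(\bt).
\end{equation}

Both $\bx$ and $\bx'$ arise in this way from $\bu\beta\by\beta\bv$. Let $(\lambda,\mu)$ and $(\lambda',\mu')$ be their respective parameters. The numbers $\mu-\lambda$ and $\mu'-\lambda'$ lie in $\{-1,0,1\}$ and are congruent modulo three, so they have a common value $\eta$. With $k=\des(\beta\by\beta)\le n-2$, equation \eqref{eq:raise} gives
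\[
E\triangleq\Syn(\bx')-\Syn(\bx)=k\Delta-(\lambda'-\lambda)\,w(\alpha)-\eta\,W(\by\beta).
\]
Thus $|E|\le2(q-1)(n-2)+\omega+\omega(n-1)<M$. To see that $E\ne0$, we consider four cases.
\begin{itemize}
\item If $\eta=-1$, then $\lambda=\lambda'=1$ and $E=k\Delta+W(\by\beta)>0$.
\item If $\eta=1$, then $\lambda=\lambda'=0$ and $E=k\Delta-W(\by\beta)<0$ by Proposition~\ref{prop:cyclic}.
\item If $\eta=0$ and $\lambda\ne\lambda'$, then $E=k\Delta\pm w(\alpha)$ is odd.
\item If $\eta=0$ and $\lambda=\lambda'$, then $E=k\Delta$ and $\mu=\lambda'$. Suppose that $k=0$, so that every symbol of $\by$ equals $\beta$. Then the position raised in $\bx$ is followed by $\beta$, which gives $\mu=1$. The position raised in $\bx'$ is preceded by $\beta$, which gives $\lambda'=0$. This is a contradiction, so $k\ge1$.\qedhere
\end{itemize}
\end{proof}

To reduce every confusable pair to one of these two forms, we add a check of constant size that identifies the symbols involved in the error. Fix a finite abelian group $\Gamma$ and a {\em Sidon map} $\sigma:\Sigma_q\to\Gamma$. This means that the differences $\sigma(\alpha)-\sigma(\beta)$, over ordered pairs $\alpha\ne\beta$, are all distinct. In particular, $\sigma$ is injective. Let $\Sum(\bx)\triangleq\sum_i\sigma(x_i)$.

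\begin{theorem}[Single Edit, $N=1$]\label{thm:one}
For $\bx\in\Sigma_q^n$, define
\[
\Phi(\bx)\triangleq\big(\Sum(\bx),\ \des(\bx)\bmod3,\ \Syn(\bx)\bmod M\big)\in\Gamma\times\bbZ_3\times\bbZ_M .
\]
Then every set $\{\bx\in\Sigma_q^n:\Phi(\bx)=c\}$ is an $(n,1;\Bedit_q)$-reconstruction code. For some $c$, its redundancy is at most $\log_q\big(3|\Gamma|(q^2+q-1)n\big)$.
\end{theorem}

\begin{proof}
Suppose that $\bx\ne\bx'$, that $\Phi(\bx)=\Phi(\bx')$, and that the two edit balls meet. A common supersequence of length $n+1$ yields a common subsequence of length $n-1$, by deleting both inserted symbols. So there are two cases.

First, let $\bx$ and $\bx'$ have a common subsequence of length $n-1$. After possibly exchanging them, we have $\bx=\bu\alpha\by\bv$ and $\bx'=\bu\by\alpha'\bv$. The first component of $\Phi$ gives $\alpha=\alpha'$. Then Proposition~\ref{prop:del} contradicts the third component.

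Second, let $\dH(\bx,\bx')\le2$. The distance is not one, because $\sigma$ is injective. If the words differ at $i<j$, then $\sigma(x_i)-\sigma(x'_i)=\sigma(x'_j)-\sigma(x_j)$. Hence $x_i=x'_j$ and $x'_i=x_j$. After possibly exchanging the words, Proposition~\ref{prop:sub} applies and again gives a contradiction.

Finally, $\Phi$ takes at most $3|\Gamma|M$ values, and we take a most frequent one.
\end{proof}

\begin{corollary}\label{cor:five}
For $q\ge3$, one can choose $\sigma$ so that $\Phi$ takes at most $q^5n$ values. Consequently, $\rho(n,1;\Bedit_q)\le\log_qn+5$ for all $q\ge2$ and $n\ge1$.
\end{corollary}

\begin{proof}
For $q=3$ and $q=4$, use the difference sets $\{0,1,3\}\subset\bbZ_7$ and $\{0,1,3,9\}\subset\bbZ_{13}$. For $q\ge5$, let $p<2q$ be the least prime with $p\ge q$, and let $\sigma(\alpha)=(\alpha,\alpha^2)\in\bbZ_p^2$. For $\alpha\ne\beta$, the difference $\sigma(\alpha)-\sigma(\beta)$ determines $\alpha-\beta$ and $\alpha+\beta$ modulo $p$, so $\sigma$ is a Sidon map.

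For $q=3,\ldots,12$, the values of $3|\Gamma|(q^2+q-1)$ are
\[
231,\ 741,\ 2175,\ 6027,\ 8085,\ 25773,\ 32307,\ 39567,\ 47553,\ 78585,
\]
and each is below $q^5$. For $q\ge13$, the value is less than $12q^2(q^2+q)\le q^5$. The case $q=2$ follows from \cite{Lev66}.
\end{proof}

For the DNA alphabet, the redundancy is therefore at most $\log_2(741n)<\log_2n+9.54$ bits.

\section{Reconstruction Codes for Two or More Reads}\label{sec:more}

As in \cite{Chee,CKNY}, we first discard words with long periodic substrings. Let
\[ L\triangleq\lceil\log_qn+h_n\rceil+1, \]
and let $\R$ be the set of words in $\Sigma_q^n$ with no constant or alternating substring of length $L+1$. Such a substring is determined by its first two symbols, so the union bound gives
\begin{equation}\label{eq:R}
|\R|\ge q^n\big(1-nq^{1-L}\big)\ge q^n\big(1-1/\log_qn\big).
\end{equation}
Within $\R$, every pair of Type $A_t$ has $t\le L$, and every pair of Type $B$ has $m\le L$. We now separate the remaining pairs with a single checksum modulo a prime.

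\begin{theorem}[Single Insertion or Deletion]\label{thm:A}
\hfill
\begin{enumerate}[(i)]
\item There is a code with redundancy at most $h_n-\log_q2+o(1)$ that avoids Type $A_t$ for all $t\ge2$.
\item There is a code with redundancy at most $h_n+o(1)$ that avoids Type $A_t$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $p$ be the least prime above $\max\{q,\lceil L/2\rceil\}$. Partition $\R$ by the value of $\sum_{i\text{ even}}x_i$ modulo $p$. For a pair of Type $A_t$ with $2\le t\le L$, the alternating substring contains $j$ even positions, where $1\le j\le\lceil L/2\rceil$. The two sums differ by $\pm j(\alpha-\beta)$, which is nonzero modulo $p$.

(ii) Let $p$ be the least prime above $\max\{q,L\}$. Partition $\R$ by the value of $\sum_i(-1)^ix_i$ modulo $p$. For a pair of Type $A_t$ with $t\le L$, the two sums differ by $\pm t(\alpha-\beta)$, which is nonzero modulo $p$.

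In each case, take a largest class. By \eqref{eq:R}, its redundancy is at most $\log_qp+o(1)$. The prime number theorem gives $p\sim L/2$ in (i) and $p\sim L$ in (ii).
\end{proof}

To avoid Type $B$ as well, we label the symbols by field elements whose differences lie in prescribed cyclotomic classes. This device is due to Wilson \cite{Wilson}. Set $r=q-1$, and call a prime $p$ {\em admissible} if
\[
p\equiv1\pmod{4r}\ \text{ when $q$ is even},\qquad p\equiv1+r\pmod{2r}\ \text{ when $q$ is odd}.
\]
In both cases, the residue is coprime to the modulus. The group $K$ of nonzero $r$-th powers in $\bbF_p$ has index $r$. Its order $k=(p-1)/r$ is a multiple of four when $q$ is even, and is odd when $q$ is odd.

\begin{proposition}\label{prop:label}
For every sufficiently large admissible prime $p$, there is an injection $\varphi:\Sigma_q\to\bbF_p$ with the following property. For each $\beta$, the $q-1$ elements $\varphi(\alpha)-\varphi(\beta)$ with $\alpha\ne\beta$ lie in distinct cosets of $K$.
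\end{proposition}

\begin{proof}
The case $q=2$ is trivial, so let $q\ge3$. Fix a primitive root $g$ and write $\ind(g^e)=e\bmod r$, so that $\ind(-1)=rk/2\bmod r$. We first define $c(\alpha,\beta)\in\bbZ_r$ for $\alpha\ne\beta$ such that $c(\cdot,\beta)$ is injective for each $\beta$, and
\begin{equation}\label{eq:colour}
c(\beta,\alpha)=c(\alpha,\beta)+\ind(-1).
\end{equation}
\begin{itemize}
\item If $q$ is even, then $r$ is odd and $\ind(-1)=0$. For $\alpha,\beta<r$, set $c(\alpha,\beta)=\alpha+\beta$ and $c(\alpha,r)=c(r,\alpha)=2\alpha$.
\item If $q$ is odd, then $\ind(-1)=r/2$. For $1\le d\le r/2$, set $c(\alpha,\beta)=d$ if $\alpha-\beta\equiv d\pmod q$, and $c(\alpha,\beta)=d+r/2$ if $\alpha-\beta\equiv-d\pmod q$.
\end{itemize}

Now set $\varphi(0)=0$, and choose $\varphi(1),\ldots,\varphi(q-1)$ in turn so that $\ind(\varphi(\alpha)-\varphi(\beta))=c(\alpha,\beta)$ for all $\beta<\alpha$. By \eqref{eq:colour}, the same identity then holds for $\beta>\alpha$, which proves the proposition.

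It remains to show that each choice is possible. Let $\zeta=e^{2\pi\sqrt{-1}/r}$, and let $\chi$ be the multiplicative character with $\chi(g)=\zeta$. The number of valid values of $\varphi(\alpha)$ is
\[
r^{-\alpha}\sum_{\xi}\ \prod_{\beta<\alpha}\ \sum_{e=0}^{r-1}\Big(\zeta^{-c(\alpha,\beta)}\chi\big(\xi-\varphi(\beta)\big)\Big)^e ,
\]
where $\xi$ ranges over the elements of $\bbF_p$ not yet used. Weil's bound \cite[Thm.~5.41]{LN} states that $|\sum_{\xi\in\bbF_p}\chi(f(\xi))|\le(d-1)\sqrt p$ if $f$ is monic, has $d$ distinct roots and is not an $r$-th power. On expanding the product, this applies to every term except the one with all exponents zero. So the count is $p/r^{\alpha}+O(\sqrt p)$, which is positive for large $p$.
\end{proof}

\begin{theorem}[Single Edit, $N\in\{3,4\}$]\label{thm:AB}
There is a code with redundancy at most $h_n+\log_q(q-1)+o(1)$ that avoids Type $B$ and avoids Type $A_t$ for all $t\ge1$.
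\end{theorem}

\begin{proof}
Let $p$ be the least admissible prime above $rL+1$, so that $k>L$. By the prime number theorem for arithmetic progressions, $p\sim(q-1)\log_qn$. Take $\varphi$ from Proposition~\ref{prop:label}, and let $\theta$ generate $K$.

We claim that $-\theta$ has order at least $k$. Suppose that $(-\theta)^t=1$, so that $k\mid2t$. If $k$ is odd, then $k\mid t$. If $4\mid k$, then $t$ is even, so $\theta^t=1$ and again $k\mid t$.

Partition $\R$ by the value of
\[
H(\bx)\triangleq\sum_{i=1}^n\theta^i\varphi(x_i)\in\bbF_p .
\]
Consider a pair in $\R$ whose first difference is at position $i$. If it is of Type $A_t$, then the two values of $H$ differ by
\[
\pm\,\theta^i\big(\varphi(\alpha)-\varphi(\beta)\big)\frac{1-(-\theta)^t}{1+\theta},
\]
which is nonzero because $1\le t\le L<k$. If it is of Type $B$, then the values differ by
\[
\pm\,\theta^i\Big[\big(\varphi(\alpha)-\varphi(\beta)\big)-\theta^m\big(\varphi(\gamma)-\varphi(\beta)\big)\Big].
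\]
When $\gamma\ne\alpha$, the two terms in the bracket lie in different cosets of $K$. When $\gamma=\alpha$, they differ because $1\le m\le L<k$. So every class avoids the stated types. By \eqref{eq:R}, a largest class has redundancy at most $\log_qp+o(1)$.
\end{proof}

With still more reads, only Types $A_1$ and $A_2$ matter. A code that avoids both detects a single substitution and an adjacent transposition, so it is a {\em check-digit system} in the sense of Verhoeff \cite{Verhoeff} and Gumm \cite{Gumm}. Part (i) below is therefore classical, and we include the proof for completeness. Part (iii) is from \cite{CKNY}.

\begin{theorem}[Constant Redundancy]\label{thm:check}
\hfill
\begin{enumerate}[(i)]
\item For $q\ge3$, there is a code with redundancy $1$ that avoids Types $A_1$ and $A_2$.
\item For $q=2$, there is a code with redundancy at most $\log_23$ that avoids Types $A_1$ and $A_2$.
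\item For $q=2$, there is a code with redundancy at most $1$ that avoids Type $A_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $G$ is a group of order $q$ with a permutation $\tau$ such that $a\,\tau(b)\ne b\,\tau(a)$ whenever $a\ne b$. Identify $\Sigma_q$ with $G$. Exactly $q^{n-1}$ words satisfy $\tau(x_1)\tau^2(x_2)\cdots\tau^n(x_n)=1$. A substitution changes this product. So does exchanging distinct symbols $x_i$ and $x_{i+1}$, as we see by taking $a=\tau^i(x_i)$ and $b=\tau^i(x_{i+1})$.

To find $G$ and $\tau$, write $q=2^js$ with $s$ odd.
\begin{itemize}
\item If $j=0$, take $G=\bbZ_s$ and $\tau(x)=-x$. If $j\ge2$, take $G=\bbF_{2^j}\times\bbZ_s$ and $\tau(u,x)=(\xi u,-x)$ with $\xi\notin\{0,1\}$. In both cases, ${\rm id}-\tau$ is an injective homomorphism, which gives the required property.
\item If $j=1$, then $s\ge3$. Take the dihedral group $\{\pm1\}\times\bbZ_s$ with $(e,x)(f,y)=(ef,x+ey)$, and let $\tau(e,x)=(e,1-ex)$. For distinct $a=(e,x)$ and $b=(f,y)$, the second coordinates of $a\,\tau(b)$ and $b\,\tau(a)$ differ by $(1+ef)(x-y)+e-f$. This is $2(x-y)$ if $e=f$, and $\pm2$ otherwise. It is nonzero in $\bbZ_s$.
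\end{itemize}

(ii) Types $A_1$ and $A_2$ change $\sum_i(-1)^ix_i$ by $\pm1$ and $\pm2$, respectively. Take a largest class modulo three.

(iii) Type $A_2$ changes the parity of $\sum_{i\text{ even}}x_i$. Take a larger of the two classes.
\end{proof}

\section{Asymptotically Exact Bounds for the Redundancy}\label{sec:exact}

Our lower bounds use the block method of \cite{CKY}. Parts (i), (ii) and (iv) of the next proposition are known \cite{CKY,SGread,CKNY}. Part (iii) uses a larger clique, which Type $B$ makes available. One argument proves all four.

\begin{proposition}\label{prop:lower}
Let $\C\subseteq\Sigma_q^n$ have redundancy $\varrho$.
\begin{enumerate}[(i)]
\item If $\C$ avoids Type $A_t$ for all $t\ge2$, then $\varrho\ge h_n-\log_q2-o(1)$.
\item If $\C$ avoids Type $A_t$ for all $t\ge1$, then $\varrho\ge h_n-o(1)$.
\item If $\C$ avoids Types $A_1$ and $B$, then $\varrho\ge h_n+\log_q(q-1)-o(1)$.
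\item Let $q=2$. If $\C$ avoids Type $A_2$, then $\varrho\ge1-o(1)$. If it also avoids Type $A_1$, then $\varrho\ge\log_23-o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda\subseteq\Sigma_q^\ell$, and suppose that every set $\bu\Lambda\bv\subseteq\Sigma_q^n$ contains at most $s$ codewords. Cut each word into $\lfloor n/\ell\rfloor$ blocks of length $\ell$ and a remainder. The words that have a block in $\Lambda$ are partitioned into sets $\bu\Lambda\bv$, by varying the first such block. Counting the other words separately gives
\begin{equation}\label{eq:cover}
\frac{|\C|}{q^n}\le\frac{s}{|\Lambda|}+\Big(1-\frac{|\Lambda|}{q^{\ell}}\Big)^{\lfloor n/\ell\rfloor}.
\end{equation}
For (i)--(iii), take $\ell=\lfloor\log_qn-2h_n\rfloor$, so that $q^\ell\le n/(\log_qn)^2$. If $|\Lambda|\ge\ell$, then the last term of \eqref{eq:cover} is at most $\exp(-(\log_qn)^2/2)=o(1/\ell)$.

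For (i) and (ii), let $\Lambda=\{\bc_0,\ldots,\bc_\ell\}$, where $\bc_j$ agrees with $0101\cdots$ in the first $j$ positions and with $1010\cdots$ in the others. The pair $\bc_i,\bc_j$ is of Type $A_{|i-j|}$. So we may take $s=2$ in (i) and $s=1$ in (ii).

For (iii), let $\Lambda$ consist of the $(q-1)\ell$ words with exactly one nonzero symbol. Two of them are of Type $A_1$ if their nonzero symbols are in the same position. Otherwise, they are of Type $B$ with $\beta=0$. So we may take $s=1$.

For (iv), take $\ell=2$ and $s=1$, with $\Lambda=\{01,10\}$ and $\Lambda=\{00,01,10\}$, respectively.
\end{proof}

We now determine the optimal redundancy for each error-ball. In every case, Proposition~\ref{prop:table} tells us which types an $(n,N;B)$-reconstruction code must avoid.

\begin{theorem}
For every $q\ge2$,
\[
\rho(n,2;\BD_q)=\rho(n,4;\BID_q)=h_n-\log_q2+o(1),\qquad
\rho(n,2;\BI_q)=\rho(n,3;\BID_q)=h_n+o(1).
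\]
\end{theorem}

\begin{proof}
The first two quantities concern exactly the codes that avoid Type $A_t$ for all $t\ge2$. The last two concern exactly those that avoid Type $A_t$ for all $t\ge1$. Apply Theorem~\ref{thm:A} and Proposition~\ref{prop:lower}(i),(ii).
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
For all $q\ge2$, $n\ge1$ and $N\in\{1,2\}$,
\begin{equation}\label{eq:main}
\log_q\big((q-1)n+1\big)\le\rho(n,N;\Bedit_q)\le\log_qn+5 .
\end{equation}
For $N\ge3$,
\[
\rho(n,N;\Bedit_q)=
\begin{cases}
\log_q\log_qn+\log_q(q-1)+o(1), & \text{if } N\in\{3,4\},\\
\log_23-o(1), & \text{if } q=2 \text{ and } N=5,\\
1-o(1), & \text{if } q=2 \text{ and } N=6,\\
1, & \text{if } q\ge3 \text{ and } 5\le N\le q+3,\\
0, & \text{if } N\ge\max\{7,q+4\}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Two words at Hamming distance at most two share at least two words in their substitution balls. So when $N\le2$, the code has minimum distance at least three, and the lower bound in \eqref{eq:main} is the sphere-packing bound. The upper bound is Corollary~\ref{cor:five}.

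When $N\in\{3,4\}$, the code must avoid precisely Type $B$ and all Types $A_t$. Apply Theorem~\ref{thm:AB} and Proposition~\ref{prop:lower}(iii).

When $q=2$, the code must avoid precisely Types $A_1$ and $A_2$ if $N=5$, and precisely Type $A_2$ if $N=6$. Apply Theorem~\ref{thm:check}(ii),(iii) and Proposition~\ref{prop:lower}(iv).

When $q\ge3$ and $5\le N\le q+3$, the code must avoid Type $A_1$. Its words are then determined by their first $n-1$ symbols, so its redundancy is at least one. Avoiding Types $A_1$ and $A_2$ is sufficient, so Theorem~\ref{thm:check}(i) attains this bound.

When $N\ge\max\{7,q+4\}$, no pair is excluded.
\end{proof}

\begin{theorem}
Let $B\in\{\BSD_q,\BSI_q\}$. For $N\in\{1,2\}$, the bounds \eqref{eq:main} hold for $\rho(n,N;B)$. Furthermore:
\begin{enumerate}[(i)]
\item $\rho(n,3;B)=h_n+\log_q(q-1)+o(1)$.
\item $\rho(n,4;\BSD_2)=1-o(1)$ and $\rho(n,4;\BSI_2)=\log_23-o(1)$.
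\item If $q\ge3$, then $\rho(n,N;\BSD_q)=1$ for $4\le N\le q+1$, and $\rho(n,N;\BSI_q)=1$ for $4\le N\le q+2$.
\end{enumerate}
For all larger $N$, we have $\rho(n,N;B)=0$.
\end{theorem}

\begin{proof}
The proof of \eqref{eq:main} applies because $\BS_q(\bx)\subseteq B(\bx)\subseteq\Bedit_q(\bx)$. In (i), the code must avoid precisely Types $A_1$ and $B$, so Theorem~\ref{thm:AB} and Proposition~\ref{prop:lower}(iii) apply. In (ii), the excluded types are $A_2$ for $\BSD_2$, and $A_1$ and $A_2$ for $\BSI_2$. In (iii), avoiding $A_1$ is necessary, and avoiding $A_1$ and $A_2$ is sufficient. Both parts then follow as in Theorem~\ref{thm:main}. For larger $N$, no pair is excluded.
\end{proof}

\section{Decoder and Systematic Encoder}\label{sec:decoder}

We return to the code of Theorem~\ref{thm:one}, with $q\ge3$ and $\sigma$ as in Corollary~\ref{cor:five}. Running times count arithmetic operations on integers with $O(\log n)$ bits.

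\vspace{2mm}
\noindent{\bf Decoder}. The input consists of $\Phi(\bx)$ and a read $\by\in\Bedit_q(\bx)$.
\begin{enumerate}[(I)]
\item The length of $\by$ gives the kind of error. The difference $\Sum(\bx)-\Sum(\by)$ gives the deleted symbol, the inserted symbol, or the ordered pair of symbols in the substitution. If $|\by|=n$ and this difference is zero, output $\by$.
\item Compute $\Phi(\by)$, the number of descents of every prefix of $\by$, and the weight of every suffix of $\by$.
\item Undo the error at each of the at most $n+1$ possible positions. Compute $\Phi$ of the resulting candidate in constant time from \eqref{eq:ins} or \eqref{eq:raise}. Output the first candidate whose value is $\Phi(\bx)$.
\end{enumerate}
The word $\bx$ is a candidate, and by Theorem~\ref{thm:one} no other candidate has the same value. The running time is $O(n)$.

Protecting an appended copy of $\Phi$ with a second code would bring back a $\log\log n$ term. Instead, as in Tenengolts' systematic codes \cite{Ten}, we use a marker to detect which part of the codeword is intact.

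\begin{theorem}
For $q\ge3$ and $k\ge1$, there is a systematic single-edit-correcting code with $k$ message symbols and $\lceil\log_qk\rceil+8$ redundant symbols. It can be encoded and decoded in time $O(k)$.
\end{theorem}

\begin{proof}
For $\bx\in\Sigma_q^k$, write $\Phi(\bx)$ as a word $\bs$ of length $\lceil\log_qk\rceil+5$, and let $\pi=\sum_ix_i\bmod q$. Encode $\bx$ as $\bx\,\pi\,0\,1\,\bs$. Let $n$ be the length of this word, and let $\by$ be the read. We show that in each case either $\bx=y_1\cdots y_k$, or $\bs$ is a suffix of $\by$ and a known prefix of $\by$ lies in $\Bedit_q(\bx)$. In the latter situation, the decoder above recovers $\bx$.
\begin{itemize}
\item Let $|\by|=n$. If $y_{k+1}\equiv y_1+\cdots+y_k\pmod q$, then $\bx$ is intact. Otherwise, the error is among the first $k+1$ symbols. Then $\bs$ is intact and $y_1\cdots y_k\in\BS_q(\bx)$.
\item Let $|\by|=n-1$. If $y_{k+2}=0$, then the deletion is after position $k+2$, and $\bx$ is intact. Otherwise, it is at position at most $k+2$. Then $\bs$ is intact and $y_1\cdots y_{k-1}\in\BD_q(\bx)$.
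\item Let $|\by|=n+1$, and let $y_j$ be the inserted symbol. If $y_{k+3}\ne0$, then $j\ge k+3$, and $\bx$ is intact. Otherwise, $j\le k+3$. Then $\bs$ is intact and $y_1\cdots y_{k+1}\in\BI_q(\bx)$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}

We showed that a single edit over any alphabet can be corrected with at most $\log_qn+5$ redundant symbols. This settles, up to an additive constant, the cases left open in \cite{CKNY}. For three or more reads, we determined the optimal redundancy up to $o(1)$.

Two questions remain. The first is the value of the additive constant for one or two reads. The second is whether a checksum like $\Syn$ can remove the $\log\log n$ term for a single edit or adjacent transposition \cite{GGRW,YG}, and more generally for a substring edit.

\end{document}
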